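# On the optimal stability of coefficient identification in the Bloch–Torrey equation and the resolution limit of magnetic resonance imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the coefficients of the convective Bloch–Torrey equation can be recovered from coil signals when the field gradient is bounded by $g$ and the data have accuracy $\delta$. The spin density, transmit field, diffusion tensor, velocity, both relaxation rates and the field inhomogeneity are all unknown. We prove (a) a global stability estimate for this nonlinear problem, without smallness assumptions or ansatz spaces, and (b) for analytic receive coils, an instability estimate that holds for all pulse sequences at once. They show that the best attainable resolution has order $(g\log(1/\delta))^{-1/3}$ when $\log g\lesssim\log(1/\delta)\le\sqrt g$. On domains of revolution with homogeneous coils, the two estimates also match for all smaller $\delta$. As a consequence we obtain the minimax rate over all adaptive experimental designs.

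## 1. Introduction

Quantitative magnetic resonance imaging (MRI) seeks the coefficients of the Bloch–Torrey equation [17] from the voltages induced in a few coils. The experimenter controls a radio frequency (RF) field and a field gradient, whose strength is limited by the hardware. We ask which coefficients can be recovered, at what spatial resolution, and how much the choice of controls can improve it.

The analysis of this inverse problem was taken up by Kaltenbacher [9], using at most three fixed pulse sequences. That paper proves local uniqueness and Lipschitz stability of the spin density and the spin-lattice relaxation rate for nearly constant diffusion, on ansatz spaces where the sampled Fourier transform is assumed to be boundedly invertible. For general diffusion it proves linearized uniqueness on spectral subspaces, without stability. The latter result is extended to more general RF controls in [10]. Recovery of the diffusion tensor, the velocity and the hardware parameters, as well as optimal design, are posed as open problems in [9]. For the Bloch model without diffusion, see [6].

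It is known in physics that diffusion limits resolution [3]. The relevant scale is the gradient length $(D/\gamma G)^{1/3}$, cf. [7]. For limits attached to particular sequences or parametric tissue models, see [5, 13]. We are not aware of a global stability estimate for variable coefficients, or of a lower bound covering arbitrary gradient and RF waveforms.

In dimensionless units, let $g$ bound the gradient and put
$$N(h,g)=\frac1h\log\Big(1+\frac1{gh^2}\Big).\tag{1}$$
We derive two complementary results.

* **Stability (Theorem 1).** All fifteen real coefficient functions can be recovered at resolution $h$, with noise amplification at most $Ch^{-3}e^{CN(h,g)}$. One receive coil and short sequences of rectangular pulses suffice. Away from the region of interest, the coefficients need only be bounded and measurable.
* **Instability (Theorem 2).** For each coefficient there are two media that differ only in this coefficient, at scale $h$, and whose signals differ by at most $Ce^{-cN(h,g)}$. This holds for every sequence, whatever its duration and RF amplitude. It is valid on every domain if $gh^2\ge1$, and for all $h$ on domains of revolution, under suitable analyticity of the coils.

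The resolution at noise level $\delta$ is therefore the solution $\ell=\ell(\delta,g)$ of $N(\ell,g)=L$, where $L=\log(1/\delta)$. It satisfies
$$\ell\asymp(gL)^{-1/3}\quad\text{if }L\le\sqrt g,\qquad\qquad \ell\asymp\frac{\log(1+L^2/g)}{L}\quad\text{if }L\ge\sqrt g.\tag{2}$$
In physical units, the first expression is $(D/(\gamma G_{\max}\log(1/\delta)))^{1/3}$. Theorem 3 gives the resulting modulus of continuity up to constant factors, and Corollary 1 shows that adaptive pulse design cannot improve its order.

For the stability proof, we run a pulse sequence more slowly, so that it meets the gradient constraint, and continue the signal analytically in the time dilation. Stretching pulses and extrapolating is also used in quantum error mitigation [16]. Here we use that the continuation stays controlled almost up to the imaginary axis, which produces the cubic law in (2). A second step uses Chebyshev extrapolation, as in Isaev and Novikov [8]. The instability proof uses perturbations of high angular frequency, as in Mandache [12] (see also [11]), and exponential weights in the manner of Agmon [1]. We construct a weight that intertwines exactly with the perturbation, so no linearization is needed.

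Subsection 1.1 fixes the model. Section 2 introduces the pulse sequences and compares their images with explicit formulas. Section 3 contains the main theorems. Two auxiliary lemmas are proved in the appendix.

#### Notation

* As in [9], $r$ is the space variable and $x$ is the unknown.
* For two media $x,\tilde x$ and a quantity $f$ depending on the medium, $[f]=f-\tilde f$.
* $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$ and $B_\varrho=B(0,\varrho)$. We write $C^s=C^{k,s-k}$, where $k$ is the largest integer less than $s$.
* Constants $C,c>0$, including those implicit in $\asymp$, depend only on the fixed data of Subsection 1.1. They never depend on $g,h,\delta$, the media or the controls.

### 1.1. Problem setting

We measure lengths in units of the sample size $\ell_0$ and times in units of $\ell_0^2/D_0$, for a reference diffusivity $D_0$, and absorb the gyromagnetic ratio $\gamma$ into the controls. Thus $g=\gamma G_{\max}\ell_0^3/D_0$. We assume $g\ge1$.

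Let $\Omega\subset B_1\subset\mathbb R^3$ be a Lipschitz domain. Define real skew-symmetric matrices by
$$S_jM=M\times e_j,\qquad S(b)=\operatorname{Re}b\,S_1+\operatorname{Im}b\,S_2\quad(b\in\mathbb C).$$
With $M_\perp=M_1+iM_2$ we have $(S_3M)_\perp=-iM_\perp$. In the rotating frame, the **PDE model** is
$$\begin{gathered}\partial_tM-\nabla\cdot(D\nabla M)+v\cdot\nabla M+\mathsf RM=R_1me_3+\big(S(c^+p(t))+(G(t)\cdot r)S_3\big)M,\\ M(0)=me_3,\qquad \mathsf R=\operatorname{diag}(R_2,R_2,R_1)-\omega S_3.\end{gathered}\tag{3}$$
We impose a homogeneous Dirichlet condition on a possibly empty part $\Gamma_D$ of $\partial\Omega$, and a homogeneous impedance condition with coefficient $0\le\beta\in L^\infty$ on the rest. The energy space is $V=\{M\in H^1(\Omega;\mathbb C^3):M|_{\Gamma_D}=0\}$.

The **unknowns** are functions of $r$:
$$x=(x_1,\dots,x_7)=(m,c^+,D,v,R_1,R_2,\omega),\qquad(\nu_1,\dots,\nu_7)=(0,0,0,1,2,2,2).$$
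They are the equilibrium magnetization, the complex transmit field, the real symmetric diffusion tensor, the velocity, the two relaxation rates and the field inhomogeneity. The number $\nu_i$ is the order of $x_i$ under parabolic scaling.

Fix $\Lambda\ge2$, $s>0$, a nonempty open region of interest $Q\subset\Omega$, and an open set $O\subset\mathbb R^3$ containing $\overline Q$. The choice $Q=\Omega$ is allowed. The class $\mathbb X^s$ consists of the Borel functions $x$ such that:

* on $\Omega$, we have $|x_i|\le\Lambda$, $m\ge0$, $D\ge\Lambda^{-1}\mathrm{Id}$ and $R_1,R_2\ge\Lambda^{-1}$;
* on $\Omega\cap O$, we have $m,|c^+|\ge\Lambda^{-1}$, and each $x_i$ with $\nu_i<s$ agrees with a function of $C^{s-\nu_i}(\mathbb R^3)$ norm at most $\Lambda$.

The **observations** are
$$y(t)=\int_\Omega c^-(r)M_\perp(t,r)\,dr.$$
The vector $c^-:\overline\Omega\to\mathbb C^J\setminus\{0\}$ of receive sensitivities is known and Lipschitz, and $J\ge1$.

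The **controls** $(G,p)$ are admissible if $G:(0,\infty)\to\mathbb R^3$ is measurable, $|G|\le g$, and $p\in L^\infty_{loc}([0,\infty);\mathbb C)$. The largest discrepancy that any experiment can produce is
$$d_g(x,\tilde x)=\sup\{|y(t)-\tilde y(t)|:\ t\ge0,\ (G,p)\text{ admissible}\}.$$

## 2. The forward problem

We use Lions' theorem [4, Ch. XVIII] in the following form. Let $A(t):V\to V^*$ be measurable and uniformly bounded, with $\operatorname{Re}\langle A(t)u,u\rangle\ge a\|u\|_V^2-b\|u\|_{L^2}^2$ for some $a,b>0$. Then $u\mapsto(u'+Au,u(0))$ is an isomorphism from $L^2(0,T;V)\cap H^1(0,T;V^*)$ onto $L^2(0,T;V^*)\times L^2$.

In particular, (3) is well posed. Since inversion of operators is holomorphic, solutions are holomorphic in parameters on which $A$ and the data depend polynomially, wherever the hypotheses hold.

### 2.1. Rectangular pulse sequences

We use ten waveforms on $0<\sigma<6$, each constant on the six unit subintervals. Let $\kappa_1,\dots,\kappa_6$ be the vectors $e_a$ and $(e_a+e_b)/2$ with $a<b$, and let $\kappa_0=\kappa_7=\kappa_8=\kappa_9=0$. For $j=0,\dots,9$ and $\xi\in\mathbb R^3$, the gradient waveform is
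$$\mathsf G=(0,0,0,\kappa_j,-\kappa_j,\xi).$$
The RF waveform $\mathsf p$ vanishes on $(3,6)$ and is given on $(0,3)$ by the following table.

| $j$ | $0,\dots,6$ | $7$ | $8$ | $9$ |
|---|---|---|---|---|
| $\Lambda\mathsf p$ | $(0,0,1)$ | $(0,1,0)$ | $(0,1,1)$ | $(1,0,1)$ |

For a resolution $0<h\le1/4$, a time dilation $z>0$ and an amplitude $\alpha\in\mathbb R$, put
$$\tau=zh^2,\qquad G(t)=\frac{\alpha}{\tau h}\mathsf G(t/\tau),\qquad p(t)=\frac\alpha\tau\mathsf p(t/\tau),\qquad Y_{j,\xi}(z,\alpha)=y(6\tau).$$
Set $\alpha_0=\min\{1,gh^2\}$ and $z_0=\max\{4,\alpha_0/(gh^3)\}$. Since $\min\{1,u\}\le2\log(1+u)$ for $u\ge0$,
$$z_0\le1/h,\qquad z_0\le4+2N(h,g).\tag{4}$$
The stability estimate will only use the data misfit
$$d_{g,h}(x,\tilde x)=\max\big\{|[Y_{j,\xi}](z,\alpha)|:\ 0\le j\le9,\ \xi\in h\mathbb Z^3\cap B_1,\ z_0\le z\le2z_0,\ |\alpha|\le\alpha_0\big\}.$$
These sequences satisfy $|G|\le g$ and $|p|\le gh$, and they last at most $12h$. Hence $d_{g,h}\le d_g$.

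**Lemma 1.** *For $|\xi|\le1$, the function $Y_{j,\xi}$ extends holomorphically to $\operatorname{Re}z>0$, $\alpha\in\mathbb C$. If $|\arg z|\le\pi/4$ and $|z|h^2\le1$, then*
$$|Y_{j,\xi}(z,\alpha)|\le Ce^{C|\operatorname{Im}\alpha|/h}.$$

*Proof.* In the time variable $\sigma=t/\tau$, equation (3) reads
$$\partial_\sigma M+zh^2\big(-\nabla\cdot(D\nabla M)+v\cdot\nabla M+\mathsf RM-R_1me_3\big)=\alpha\big(\mathsf pS(c^+)+h^{-1}(\mathsf G\cdot r)S_3\big)M.$$
We regard this as a complex linear equation for $M\in\mathbb C^3$, still writing $M_\perp=M_1+iM_2$. Lions' theorem applies for $\operatorname{Re}z>0$.

Now test with $M$. The matrix multiplying $\alpha$ is skew-adjoint and has norm at most $C/h$. Since $\operatorname{Re}z\ge|z|/2$, the diffusion term absorbs the convection term. We obtain
$$\frac d{d\sigma}\|M\|^2\le C\big(1+|\operatorname{Im}\alpha|/h\big)\|M\|^2+C,$$
and Gronwall's inequality gives the claim. ∎

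### 2.2. Weighted estimates at the scale of a voxel

In the rest of Section 2 we take $\alpha=1$. Fix $r_0\in\Omega$, write $r=r_0+h\zeta$, and let $\Omega_h=(\Omega-r_0)/h$. The scaled coefficients are
$$x^h=(h^{\nu_i}x_i)_{i=1}^7,\qquad\theta(\zeta)=x^h(r_0+h\zeta).$$
Until the end of this section, $m,c^+,D,v,R_1,R_2,\omega$ denote the components of $\theta$. In particular, $|v|\le Ch$ and $|\mathsf R|\le Ch^2$.

Let $k(\sigma)=\int_0^\sigma\mathsf G$, so that $k(6)=\xi$, and let $\nabla_k=\nabla_\zeta+kS_3$. Substitute $M=\exp\big(h^{-1}(k\cdot r)S_3\big)U$. The matrix $S_3$ commutes with $\mathsf R$ and annihilates $e_3$, and $k=0$ wherever $\mathsf p\ne0$. Therefore
$$\mathcal L_\theta U=zR_1me_3,\qquad U(0)=me_3.\tag{5}$$
Here $\mathcal L_\theta$ is the sum of $\partial_\sigma$, the boundary form $zh\int_{\partial\Omega_h}\beta U\cdot\bar\psi$, and the operator
$$\langle\mathcal A_\theta U,\psi\rangle=\int_{\Omega_h}\Big\{zD\nabla_kU\cdot\overline{\nabla_{\bar k}\psi}+\big(zv\cdot\nabla_kU+z\mathsf RU-\mathsf pS(c^+)U\big)\cdot\bar\psi\Big\}\,d\zeta .$$
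The operator $\mathcal A_\theta$ is real linear in $\theta$ and polynomial in $(z,\xi)$. We consider (5) for
$$\operatorname{Re}z\ge\tfrac12,\qquad|z|\le2/h,\qquad\xi\in\Xi_z=\{\xi\in\mathbb C^3:|\operatorname{Re}\xi|<2,\ |\operatorname{Im}\xi|<1/|z|\}.\tag{6}$$

For $q\ge0$ define
$$|f|_q=\|\langle\zeta\rangle^{-q}f\|_{L^2},\qquad\|Z\|_q=\sup_{0\le\sigma\le6}|Z|_q+\Big(\int_0^6|\nabla Z|_q^2\,d\sigma\Big)^{1/2}.$$
For a functional $f$, let $\|f\|_q^*$ be the infimum of $\big(\int_0^6|(f_0,f_1)|_q^2\,d\sigma\big)^{1/2}$ over all representations $\langle f,\psi\rangle=\int(f_0\cdot\bar\psi+f_1\cdot\nabla\bar\psi)$. We will repeatedly use that $\langle\zeta\rangle^{-2}\in L^2(\mathbb R^3)$.

The next estimate grows only polynomially in $z$, even when $\arg z$ is close to $\pm\pi/2$.

**Lemma 2.** *Under (6), every $Z$ in the solution space satisfies*
$$\|Z\|_q\le C_q|z|^q\big(|Z(0)|_q+\|\mathcal L_\theta Z\|_q^*\big).$$

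*Proof.* Put $\mu=1/|z|\in[h/2,2]$ and $w=\langle\mu\zeta\rangle^{-q}$. Each of $|\nabla w|/w$, $|\operatorname{Im}k|$, $|v|$ and $|\mathsf R|$ is at most $C_q\mu$. In particular,
$$\nabla_kZ=\nabla_{\operatorname{Re}k}Z+O(\mu|Z|),\qquad\nabla_{\bar k}(w^2Z)=w^2\big(\nabla_{\operatorname{Re}k}Z+O(\mu|Z|)\big).$$
Test $\mathcal L_\theta Z$ with $w^2Z$ and take real parts. The boundary term is nonnegative and the RF term vanishes. In every error term, the factor $z$ is accompanied by a factor $\mu$. With $X_0=\|wZ\|$, $X_1=\|w\nabla_{\operatorname{Re}k}Z\|$ and a representation $(f_0,f_1)$ of $\mathcal L_\theta Z$, we get
$$\frac12\frac d{d\sigma}X_0^2+\frac1{2\Lambda}X_1^2\le C_q\big(X_0+\|w(f_0,f_1)\|\big)(X_0+X_1).$$
Moreover, $\|w\nabla Z\|\le X_1+2X_0$. The inequalities of Young and Gronwall give the estimate with weight $w$ and a constant independent of $z$. Finally, $c_q\langle\zeta\rangle^{-q}\le w\le C_q|z|^q\langle\zeta\rangle^{-q}$. ∎

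Fix $\chi\in C_c^\infty(B_1)$ with $\chi(0)=1$. The ten **images** $I=(I_0,\dots,I_9)$ are the windowed Fourier sums
$$I_j(r_0,z)=(2\pi)^{-3}\sum_{\xi\in h\mathbb Z^3}\chi(\xi)e^{i\xi\cdot r_0/h}\,Y_{j,\xi}(z,1).\tag{7}$$
Extend functions on $\Omega_h$ by zero to the cube $\mathbb T_h=[-\pi/h,\pi/h]^3$. Then $I_j(r_0,z)=\mathcal I\big(c^-U_\perp(6)\big)$, where
$$\mathcal I(F)=\Big(\frac h{2\pi}\Big)^3\sum_{\xi\in h\mathbb Z^3}\chi(\xi)\int_{\mathbb T_h}e^{-i\xi\cdot\zeta}F(\xi,\zeta)\,d\zeta.$$

**Lemma 3.** *If $|z|\ge1/2$ and $F:\Xi_z\to L^2(\mathbb T_h)$ is holomorphic, then*
$$|\mathcal I(F)|\le C_q|z|^{q+4}\sup_{\xi\in\Xi_z}|F(\xi)|_q.$$
*If $F$ is independent of $\zeta$, then $\mathcal I(F)=F(0)$.*

The proof is in the appendix.

### 2.3. Explicit solution formulas

For a constant coefficient vector $\theta$ and $z=1$, the counterpart of (5) is the ODE
$$\begin{gathered}u'+A_\theta u=R_1me_3,\qquad u(0)=me_3,\\ A_\theta=-(k\cdot Dk)S_3^2+(k\cdot v)S_3+\mathsf R-\mathsf pS(c^+).\end{gathered}\tag{8}$$
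Let $\Phi_j(\theta)$ be the value of $u_\perp(6)$ for the $j$th waveform with $\xi=0$. The map $\Phi=(\Phi_0,\dots,\Phi_9)$ is smooth. Consider the compact set
$$\mathcal K=\{\theta:\ \Lambda^{-1}\le m,|c^+|\le\Lambda,\ \ \Lambda^{-1}\mathrm{Id}\le D\le\Lambda\,\mathrm{Id},\ \ v=0,\ \ \mathsf R=0\}.$$

**Lemma 4.** *There is a neighborhood of $\mathcal K$ on which $|\theta-\tilde\theta|\le C|\Phi(\theta)-\Phi(\tilde\theta)|$.*

*Proof.* We combine classical signal formulas, including those of diffusion tensor imaging [2, 15]. Until the first RF pulse, $u=me_3$. When $\mathsf p=0$,
$$u_\perp'=-(k\cdot Dk-ik\cdot v+R_2+i\omega)u_\perp.$$
It follows that
$$\Phi_j=\Phi_0\exp\big(-\tfrac23\kappa_j\cdot D\kappa_j+i\kappa_j\cdot v\big)\quad(1\le j\le6),\qquad\Phi_7=\Phi_0e^{-R_2-i\omega}.\tag{9}$$
If $\mathsf R=0$, each pulse is a rotation by the angle $\varphi=|c^+|/\Lambda$. Hence
$$\Phi_0=im\frac{c^+}{|c^+|}\sin\varphi,\qquad\Phi_8=\Phi_9=2\Phi_0\cos\varphi.\tag{10}$$
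If only $R_2=\omega=0$, the pause between the pulses of waveform 9 leaves $u_\perp$ unchanged and increases $u_3$ by $R_1m(1-\cos\varphi)+O(R_1^2)$. Thus
$$\Phi_9-\Phi_8=R_1(1-\cos\varphi)\Phi_0+O(R_1^2).\tag{11}$$

On $\mathcal K$ we have $\Lambda^{-2}\le\varphi\le1$, so $\Phi_0\ne0$. By (9) and (10), $\Phi$ is injective on $\mathcal K$. Its differential is also injective at each point of $\mathcal K$. Indeed, for a vector in the kernel, (9) shows that the components along $D,v,R_2,\omega$ vanish. Then (11) eliminates the $R_1$ component, and (10) eliminates those along $c^+$ and $m$.

If the lemma were false, there would be $\theta_n\ne\tilde\theta_n$ converging to points of $\mathcal K$ with $|\Phi(\theta_n)-\Phi(\tilde\theta_n)|/|\theta_n-\tilde\theta_n|\to0$. The two limits would coincide by injectivity. A limit of the normalized differences would then be a unit vector in the kernel of the differential, a contradiction. ∎

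### 2.4. Perturbation results

We now compare two media. The errors below are proportional to their difference, which will allow us to absorb them.

**Proposition 1.** *Let $x,\tilde x\in\mathbb X^s$, and suppose that $|[\theta](\zeta)|\le E\langle\zeta\rangle^s$ on $\Omega_h$.*

*(a) With $b=\lceil2s\rceil+11$, we have $|[I](r_0,z)|\le C|z|^bE$ for $\operatorname{Re}z\ge1/2$, $|z|\le2/h$.*

*(b) For each $\varrho\ge2$ there is $h_1(\varrho)>0$ with the following property. If $h\le h_1(\varrho)$, $B(r_0,\varrho h)\subset\Omega\cap O$, and $|[\theta]-[\theta](0)|\le E/\varrho$ on $B_\varrho$, then*
$$|[\theta](0)|\le C\big(|[I](r_0,1)|+E/\varrho\big).$$
*The constant $C$ is independent of $\varrho$.*

*Proof.* (a) Since $|z\tilde R_1|\le C$, Lemma 2 gives $\|\tilde U\|_2\le C|z|^2$. The difference of the states solves
$$\mathcal L_\theta[U]=z[R_1m]e_3-\mathcal A_{[\theta]}\tilde U,\qquad[U](0)=[m]e_3.\tag{12}$$
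The hypothesis on $[\theta]$ implies
$$\|\mathcal A_{[\theta]}Z\|_{q+s}^*\le C|z|E\,\|Z\|_q.\tag{13}$$
Hence $\|[U]\|_{s+2}\le C|z|^{s+5}E$ by Lemma 2, and Lemma 3 gives (a).

(b) Take $z=1$. All estimates below are uniform in $\xi\in\Xi_1$. Choose $h_1(\varrho)$ so small that $\theta,\tilde\theta,c^-$ differ on $B_\varrho$ by at most $1/\varrho$ from their values at $\zeta=0$, and that Lemma 4 applies to $\theta(0),\tilde\theta(0)$. This is possible because $m,c^+,D,c^-$ are uniformly Hölder continuous there and the other components are $O(h)$.

Let $u,\tilde u$ solve (8) with coefficients $\theta(0),\tilde\theta(0)$. Then $|\tilde u|\le C$ and $|[u]|\le CE$. Choose $\eta\in C_c^\infty(B_\varrho)$ with $0\le\eta\le1$, $\eta=1$ on $B_{\varrho/2}$ and $|\nabla\eta|\le C/\varrho$. Note that
$$0\le1-\eta\le2\langle\zeta\rangle/\varrho.\tag{14}$$

For a coefficient field $\theta'$ and a function $w=w(\sigma)$, put $\mathcal R(\theta',w)=\mathcal A_{\theta'}(\eta w)-\eta A_{\theta'(0)}w$. If $|\theta'(0)|\le E'$ and $|\theta'-\theta'(0)|\le E'/\varrho$ on $B_\varrho$, then
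$$\|\mathcal R(\theta',w)\|_2^*\le CE'\varrho^{-1}\sup|w|.\tag{15}$$
Indeed, replacing $\theta'$ by $\theta'(0)$ causes an error of this size, and so do the terms containing $\nabla\eta$. The only other term in $\mathcal R$ is $\int\eta\,(D'(0)k)S_3w\cdot\nabla\bar\psi$. Integration by parts turns it into a term containing $\nabla\eta$.

The function $\tilde Z=\tilde U-\eta\tilde u$ satisfies
$$\mathcal L_{\tilde\theta}\tilde Z=\big(\tilde R_1\tilde m-\eta(\tilde R_1\tilde m)(0)\big)e_3-\mathcal R(\tilde\theta,\tilde u),\qquad\tilde Z|_{\sigma=0}=(\tilde m-\eta\tilde m(0))e_3.$$
By (14), (15) and Lemma 2, $\|\tilde Z\|_3\le C/\varrho$. By (8) and (12), the function $Z=[U]-\eta[u]$ satisfies
$$\begin{gathered}\mathcal L_\theta Z=\big([R_1m]-\eta[R_1m](0)\big)e_3-\mathcal A_{[\theta]}\tilde Z-\mathcal R([\theta],\tilde u)-\mathcal R(\theta,[u]),\\ Z|_{\sigma=0}=([m]-\eta[m](0))e_3.\end{gathered}$$
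Since $[R_1m]=R_1[m]+\tilde m[R_1]$, the first source term and the initial value are bounded pointwise by $CE\langle\zeta\rangle^{s+1}/\varrho$. The other terms are controlled by (13) and (15). Therefore $\|Z\|_{s+3}\le CE/\varrho$.

Both parts of Lemma 3 now give
$$\Big|[I_j](r_0,1)-c^-(r_0)\big(\Phi_j(\theta(0))-\Phi_j(\tilde\theta(0))\big)\Big|=\Big|\mathcal I\Big(c^-Z_\perp(6)+\big(\eta c^--c^-(r_0)\big)[u]_\perp(6)\Big)\Big|\le\frac{CE}\varrho.$$
Since $|c^-|$ is bounded below, Lemma 4 completes the proof. ∎

## 3. Stability and resolution

### 3.1. Stability via time dilation

Proposition 1(b) requires the images at $z=\alpha=1$, whose acquisition needs a gradient of size $h^{-3}$. We recover them from admissible data by two extrapolations, proved in the appendix.

**Lemma 5.** *(a) Let $f$ be holomorphic on the disc $|z-z_0|<z_0-\frac12$, with $|f|\le B$ there and $|f|\le\Delta$ on $[z_0,2z_0-\frac12)$. Then, for every $\varrho\ge2$,*
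$$|f(1)|\le B/\varrho+\varrho^{2\pi z_0}\Delta.$$

*(b) For every $A\ge1$, all $x,\tilde x\in\mathbb X^s$, $z\in[z_0,2z_0]$ and $\xi\in h\mathbb Z^3\cap B_1$,*
$$|[Y_{j,\xi}](z,1)|\le e^{C_AN(h,g)}d_{g,h}(x,\tilde x)+Ce^{-A/h}.$$

**Theorem 1 (global stability).** *There are $C,h_0>0$ such that, for all $g\ge1$, $0<h\le h_0$ and $x,\tilde x\in\mathbb X^s$,*
$$\max_{1\le i\le7}h^{\nu_i}\|x_i-\tilde x_i\|_{L^\infty(Q)}\le Ch^{-3}e^{CN(h,g)}\,d_{g,h}(x,\tilde x)+Ch^s.$$

*Proof.* We will fix a large number $\varrho$ and then choose $h_0$ small depending on $\varrho$. Until $\varrho$ is fixed, all constants are independent of it. Put $h'=\varrho^2h$, and choose $\rho_0>0$ such that $B(r,2\rho_0)\subset O$ for all $r\in Q$.

*Step 1: a point of nearly maximal discrepancy.* Fix $r_*\in Q$ and set
$$w(r)=\langle(r-r_*)/h'\rangle^{-s},\qquad F=\sup_\Omega w\,|[x^h]|.$$
Since $|[x^h](r_*)|\le F$, it suffices to bound $F$. Choose $r_1\in\Omega$ such that $E_1=|[x^h](r_1)|$ satisfies $w(r_1)E_1\ge F/2$.

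If $|r_1-r_*|\ge\rho_0$, then $F\le C(h')^s$, which suffices. We therefore assume $|r_1-r_*|<\rho_0$. We have $F\le2E_1$, and Peetre's inequality gives
$$|[x^h](r)|\le2E_1\frac{w(r_1)}{w(r)}\le CE_1\langle(r-r_1)/h'\rangle^s,\qquad r\in\Omega.\tag{16}$$

*Step 2: a ball of small oscillation.* There is a vector polynomial $P$ of degree less than $s$ with
$$|[x^h]-P|\le C(h')^s\quad\text{on }\Omega\cap B(r_1,h').$$
For components with $\nu_i<s$ we take the Taylor polynomial at $r_1$, and for the others we take zero.

Since $\Omega$ is Lipschitz, there is $c_0\in(0,1)$ such that $\Omega\cap B(r_1,t)$ contains a ball of radius $c_0t$ for all $t\le1$. For $t=h'$, (16) gives $|P|\le C(E_1+(h')^s)$ on such a ball. By equivalence of norms on polynomials of bounded degree,
$$|\nabla P|\le C\big(E_1+(h')^s\big)/h'\quad\text{on }B(r_1,h').$$
For $\varrho\ge1/c_0$ it follows that
$$|[x^h]-[x^h](r_1)|\le C\big(E_1/\varrho+(h')^s\big)\quad\text{on }\Omega\cap B(r_1,\varrho h/c_0).\tag{17}$$
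Choose a ball $B(r_0,\varrho h)$ in this set. By (16) and (17), all hypotheses of Proposition 1 hold at $r_0$ with $E=C(E_1+\varrho(h')^s)$. Part (b) and (17) yield
$$E_1\le C\big(|[I](r_0,1)|+E/\varrho\big).\tag{18}$$

*Step 3: extrapolation and absorption.* Let $\Delta=\max_{z_0\le z\le2z_0}|[I](r_0,z)|$. By (4), the disc in Lemma 5(a) lies in $\{\operatorname{Re}z>1/2,\ |z|<2/h\}$. By Proposition 1(a), the function $z^{-b}[I](r_0,z)$ is bounded there by $CE$. Applying Lemma 5(a) to its components and using (18), we obtain
$$E_1\le C_*\big(E_1/\varrho+(h')^s+\varrho^{2\pi z_0}\Delta\big).$$
Now fix $\varrho\ge\max\{2,1/c_0,2C_*\}$, and absorb the first term into the left side.

By (7) and Lemma 5(b) with $A=1+2\pi\log\varrho$,
$$\Delta\le Ch^{-3}\big(e^{CN(h,g)}d_{g,h}+e^{-A/h}\big).$$
The two bounds in (4) then give
$$\varrho^{2\pi z_0}\Delta\le Ch^{-3}e^{CN(h,g)}d_{g,h}+Ch^{-3}e^{-1/h}.$$
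The last term is at most $Ch^s$. ∎

**Remark 1.** Let $s>2$ and let $h\to0$. Theorem 1 then shows that all seven coefficients are globally uniquely determined on $Q$ by arbitrarily short sequences with bounded gradient and RF amplitude.

If $g^{-1/3}\le h\le h_0$, the choice $z=\alpha=1$ is itself admissible. In that case (18) gives
$$\|x^h-\tilde x^h\|_{L^\infty(Q)}\le C\sup_\Omega|[I](\cdot,1)|+Ch^s.$$
Above the gradient length, ten images thus suffice and there is no exponential loss.

### 3.2. Instability by diffusion

We use either of the following hypotheses.

* **(A)** The receive sensitivity $c^-$ is real analytic in $\Omega$.
* **(B)** The data $\Omega,\Gamma_D,\beta$ are invariant under rotations about an axis, and $c^-$ is a polynomial. An example is a ball or a cylindrical tube with a homogeneous coil.

**Theorem 2 (instability for all pulse sequences).** *Assume (A) or (B), and let $\nu_i<s$. There are $c,C,n_0>0$ such that for each integer $n\ge n_0$ there exist $x^\pm\in\mathbb X^s$, differing only in the $i$th coefficient, with*
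$$\|x_i^+-x_i^-\|_{L^\infty(Q)}\ge cn^{-(s-\nu_i)},\qquad d_g(x^+,x^-)\le Ce^{-K}\quad\text{for all }g\ge1.$$
*Here $K=c\min\{N(1/n,g),n\}$ under (A), and $K=cN(1/n,g)$ under (B).*

*Proof. Step 1: the media.* Under (B), let $\Omega_0=\Omega$. Under (A), let $\Omega_0$ be a ball with closure in $Q$, and choose an axis through its center. Let $\vartheta$ be the angle about the axis.

Fix a rotation invariant $a\in C_c^\infty(\Omega_0;[0,1])$ that vanishes near the axis and equals one on a nonempty open subset of $Q$. Put
$$f=\varepsilon n^{-(s-\nu_i)}a\cos(n\vartheta).$$
Starting from $x^0=(1,1,\mathrm{Id},0,1,1,0)$, define $x^\pm$ by adding $\pm f$ to the $i$th coefficient. For $D$ we add $\pm f\,\mathrm{Id}$, and for $v$ we add $\pm fe$, where $e$ is a unit vector along the axis. For a small fixed $\varepsilon\le1/4$, both media belong to $\mathbb X^s$. For large $n$ they have the stated separation.

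Fix any admissible controls, and let $M^{\rm ev}=(M^++M^-)/2$ and $M^{\rm odd}=(M^+-M^-)/2$. Then
$$\begin{aligned}\partial_tM^{\rm ev}+\mathcal A_0M^{\rm ev}+\mathcal BM^{\rm odd}&=e_3,&M^{\rm ev}(0)&=e_3,\\ \partial_tM^{\rm odd}+\mathcal A_0M^{\rm odd}+\mathcal BM^{\rm ev}&=f_1e_3,&M^{\rm odd}(0)&=f_0e_3,\end{aligned}\tag{19}$$
with $f_0,f_1\in\{0,f\}$. Here $\mathcal A_0=-\Delta+1-S(p)-(G\cdot r)S_3$, with the given boundary conditions. For $i=1,\dots,7$, the operator $\mathcal B$ is respectively
$$0,\quad-fS(p),\quad-\nabla\cdot(f\nabla\,\cdot\,),\quad fe\cdot\nabla,\quad f\operatorname{diag}(0,0,1),\quad f\operatorname{diag}(1,1,0),\quad-fS_3.$$
In every case
$$\big|\operatorname{Re}\big(\langle\mathcal BZ',Z\rangle+\langle\mathcal BZ,Z'\rangle\big)\big|\le\tfrac14\big(\|Z\|_{H^1}^2+\|Z'\|_{H^1}^2\big).\tag{20}$$
For $\mathcal B=-fS(p)$ the left side vanishes by skew-adjointness, so the size of $p$ plays no role.

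*Step 2: the weight.* Let $\phi$ be the even $2n$-periodic function that equals $0$ on $[0,n/4]$, equals $K$ on $[3n/4,n]$, and is affine in between. Then
$$\phi(l)+\phi(l\pm n)=K,\qquad|\phi(l+1)-\phi(l)|\le2K/n.\tag{21}$$
Under (B), let $\eta=1$. Under (A), fix a rotation invariant $\eta\in C_c^\infty(\Omega_0;[0,1])$ that equals one near $\operatorname{supp}a$.

On $\Omega_0$, expand each component of a function in angular modes, $Z=\sum_{l\in\mathbb Z}Z_l$ with $\partial_\vartheta Z_l=ilZ_l$. The modes are orthogonal in both $L^2(\Omega_0)$ and $H^1(\Omega_0)$. Define
$$WZ=\sum_le^{\eta\phi(l)}Z_l\ \text{ on }\Omega_0,\qquad WZ=Z\ \text{ on }\Omega\setminus\Omega_0.$$
This is the exponential of the operator $Z\mapsto\eta\sum_l\phi(l)Z_l$, which is self-adjoint on $L^2$ and bounded on both $L^2$ and $V$. Hence $W^{\pm1}$ have the same properties, and they act on $V^*$ by duality.

The operator $\mathcal B$ is supported where $\eta=1$ and maps mode $l$ into the modes $l\pm n$. By (21),
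$$W\mathcal BW=e^K\mathcal B,\qquad W1=1,\qquad Wf=e^Kf.\tag{22}$$

*Step 3: coercivity.* We claim that, if the constant $c$ in $K$ is small enough,
$$\operatorname{Re}\langle\mathcal A_0W^{\mp1}Z,W^{\pm1}Z\rangle\ge\tfrac12\|Z\|_{H^1}^2,\qquad Z\in V.\tag{23}$$
Put $\mathcal H=\sum_{|l|\ge n/8}\|Z_l\|^2$. Points of $\Omega_0$ have distance at most one from the axis, so
$$\|\nabla Z\|^2\ge n^2\mathcal H/64.\tag{24}$$

The RF term commutes with $W$ and contributes zero to the left side of (23). The boundary term is unchanged by the conjugation and is nonnegative. The Laplacian contributes
$$\|\nabla Z\|^2-\sum_l\phi(l)^2\big\||\nabla\eta|Z_l\big\|^2\ge\|\nabla Z\|^2-K^2\|\nabla\eta\|_\infty^2\mathcal H.$$

Next write $G\cdot r=X_0+X_1e^{i\vartheta}+\overline{X_1}e^{-i\vartheta}$ on $\Omega_0$, where $X_0,X_1$ are rotation invariant, $X_0$ is real and $|X_1|\le g$. Since $S_3$ is skew-adjoint, neither $X_0$ nor the region $\Omega\setminus\Omega_0$ contributes to the real part. The two terms coupling the modes $l$ and $l+1$ combine, up to sign, to
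$$2\operatorname{Re}\int_{\Omega_0}\sinh\big(\eta(\phi(l+1)-\phi(l))\big)X_1e^{i\vartheta}S_3Z_l\cdot\overline{Z_{l+1}}.$$
For $n\ge8$, this vanishes unless $|l|,|l+1|\ge n/8$. The sum over $l$ therefore has absolute value at most $2g\sinh(2K/n)\mathcal H$.

Since $K\le cn\log(1+n^2/g)$, for $c\le1/2$ we have
$$g\sinh(2K/n)\le g\big((1+n^2/g)^{2c}-1\big)\le2cn^2.$$
The term $K^2\|\nabla\eta\|_\infty^2$ vanishes under (B) and is at most $Cc^2n^2$ under (A). For small $c$, the total loss is at most $n^2\mathcal H/128$. Together with (24), this proves (23).

*Step 4: the signal.* Let $Z=WM^{\rm ev}$ and $Z'=e^KW^{-1}M^{\rm odd}$. By (19) and (22),
$$\begin{aligned}\partial_tZ+W\mathcal A_0W^{-1}Z+\mathcal BZ'&=e_3,&Z(0)&=e_3,\\ \partial_tZ'+W^{-1}\mathcal A_0WZ'+\mathcal BZ&=f_1e_3,&Z'(0)&=f_0e_3.\end{aligned}$$
By (20) and (23), the energy $\mathcal E=\|Z\|^2+\|Z'\|^2$ satisfies $\frac12\frac{d}{dt}\mathcal E+\frac14\mathcal E\le C\mathcal E^{1/2}$. Hence $\mathcal E(t)\le C$ for all $t\ge0$, uniformly in the controls. Consequently,
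$$|y^+(t)-y^-(t)|=2e^{-K}\Big|\int_\Omega c^-\,WZ'_\perp\Big|\le Ce^{-K}\|W\overline{c^-}\|.$$

Under (B), $c^-$ has finitely many angular modes, so $W\overline{c^-}=\overline{c^-}$ for large $n$. Under (A), $c^-|_{\Omega_0}$ extends boundedly and holomorphically in $\vartheta$ to a fixed strip. Its $l$th mode therefore has norm at most $Ce^{-c_1|l|}$ for some $c_1>0$. Since $\phi(l)\le4K|l|/n\le4c|l|$, we get $\|W\overline{c^-}\|\le C$ once $4c<c_1$. ∎

### 3.3. The resolution limit and optimal design

The modulus of continuity of the inverse problem for the $i$th coefficient is
$$\Psi_i(\delta,g)=\sup\big\{\|x_i-\tilde x_i\|_{L^\infty(Q)}:\ x,\tilde x\in\mathbb X^s,\ d_g(x,\tilde x)\le\delta\big\}.$$
Recall that $L=\log(1/\delta)$ and $N(\ell,g)=L$. The number $w=\ell L$ solves $w^2(e^w-1)=L^2/g$. If $L^2\le g$, then $w<1$ and $w^3\asymp L^2/g$. If $L^2\ge g$, then $w\asymp\log(1+L^2/g)$. This proves (2). We also note that
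$$N(\lambda h,g)\le N(h,g)/\lambda\qquad(\lambda\ge1).\tag{25}$$

**Theorem 3 (optimal stability).** *Let $\nu_i<s$. There are $C,c,\delta_0>0$ such that, for all $g\ge1$ and $0<\delta\le\min\{\delta_0,g^{-s-3}\}$,*
$$\Psi_i(\delta,g)\le C\ell^{\,s-\nu_i},\qquad\Psi_i(\delta,g)\ge\begin{cases}c\min\{\ell,1/L\}^{s-\nu_i}&\text{under (A)},\\ c\,\ell^{\,s-\nu_i}&\text{under (B)}.\end{cases}$$
*In particular, on every Lipschitz domain with analytic receive sensitivities,*
$$\Psi_i(\delta,g)\asymp\big(g\log(1/\delta)\big)^{-(s-\nu_i)/3}\qquad\text{if also }\delta\ge e^{-\sqrt g}.$$
*Under (B), for fixed $g$ and $\delta\to0$,*
$$\Psi_i(\delta,g)\asymp\Big(\frac{\log\log(1/\delta)}{\log(1/\delta)}\Big)^{s-\nu_i}.$$

*Proof.* Apply Theorem 1 with $h=\lambda\ell$. By (25), a large fixed $\lambda$ ensures $e^{CN(h,g)}\le\delta^{-1/2}$. Since $\ell(\delta,g)\le\ell(\delta,1)\to0$ as $\delta\to0$, we have $h\le h_0$ for small $\delta_0$. By (2) and $\delta\le g^{-s-3}$,
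$$h^{-s-3}\le C(g^{1/3}L)^{s+3}\le C\delta^{-1/2}.\tag{26}$$
The right side in Theorem 1 is thus at most $Ch^s$, which gives the upper bound.

For the lower bound, apply Theorem 2 with $n=\lceil\lambda\max\{1/\ell,L\}\rceil$ under (A), and with $n=\lceil\lambda/\ell\rceil$ under (B). By (25), $K\ge c\lambda L$. Hence $d_g(x^+,x^-)\le\delta$ for a large fixed $\lambda$.

The last two assertions follow from (2) and the fact that $\ell<1/L$ when $L\le\sqrt g$. ∎

Finally we consider random noise. An *adaptive design of size $n$* produces samples
$$\mathsf y_k=y(t_k;G_k,p_k)+\epsilon_k,\qquad k=1,\dots,n.$$
The $\epsilon_k$ are independent standard complex Gaussian vectors. The admissible controls $(G_k,p_k)$ and the times $t_k$ may depend measurably on all earlier samples. This includes repeated sampling and feedback within one scan. Define
$$\mathfrak R_i(n,g)=\inf_{\text{designs}}\ \inf_{\hat x_i}\ \sup_{x\in\mathbb X^s}\mathbb E\,\|\hat x_i-x_i\|_{L^\infty(Q)}.$$

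**Corollary 1 (minimax rate).** *Let $\nu_i<s$. For $n\ge Cg^{10(s+3)}$, the bounds of Theorem 3 hold with $\delta=1/n$ and with $\mathfrak R_i(n,g)$ in place of $\Psi_i(\delta,g)$. The upper bound is attained by a nonadaptive design built from the sequences of Subsection 2.1.*

*Proof.* For the upper bound, put $\delta'=n^{-1/10}$ and take $h=\lambda\ell(\delta',g)$ as in the preceding proof. By Lemma 1 and Cauchy's estimates, $Y_{j,\xi}$ is $C/h$-Lipschitz on $[z_0,2z_0]\times[-\alpha_0,\alpha_0]$. Place a grid of mesh $\delta'h$ on this rectangle. Counting all $j$ and $\xi$, and using (4) and (26), this gives at most $C\delta'^{-2}h^{-6}\le C\delta'^{-3}$ experiments.

We can therefore repeat each experiment at least $c\delta'^{-7}$ times and average. By Chebyshev's inequality and a union bound, all averages are within $\delta'$ of their means, except with probability $C\delta'^2$.

The exact data vectors of the media in $\mathbb X^s$ form a bounded subset of a finite-dimensional space. Choose finitely many media whose data vectors are $\delta'$-dense in this subset, in the maximum norm. Let $\hat x$ be the one that best fits the averages. Outside the exceptional event, $d_{g,h}(\hat x,x)\le C\delta'$. Theorem 1 and (26) bound the risk by $Ch^{s-\nu_i}+C\delta'^2\le Ch^{s-\nu_i}$. By (25), $h\le10\lambda\,\ell(1/n,g)$.

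For the lower bound, take the pair $x^\pm$ from the proof of Theorem 3 with $\delta=1/n$. For any design, the conditional means of each sample differ by at most $1/n$. By the chain rule, the Kullback–Leibler divergence between the two laws of the data is at most $C/n$. By Pinsker's inequality, their total variation distance is at most $1/2$ for large $n$. Le Cam's two-point argument [18, Ch. 2] shows that every estimator has risk at least $c\|x_i^+-x_i^-\|_{L^\infty(Q)}$ at one of the two media. ∎

**Remark 2.** These are worst-case statements over $\mathbb X^s$, and we have not optimized the constants. They do not exclude better resolution in parametric models such as those of [13]. Under (A) alone and for $L>\sqrt g$, the upper and lower resolution lengths differ by a factor of order $\log(1+L^2/g)$. Unknown receive sensitivities, time-dependent velocities and degenerate diffusion are not treated here.

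## Appendix A

### A.1. Proof of Lemma 3

The second assertion follows from orthogonality of the exponentials on $\mathbb T_h$. For the first, let $\Delta_h$ be the discrete Laplacian on $h\mathbb Z^3$. For $\zeta\in\mathbb T_h$,
$$(1-\Delta_h)e^{-i\xi\cdot\zeta}=\lambda(\zeta)e^{-i\xi\cdot\zeta},\qquad\lambda(\zeta)=1+\frac4{h^2}\sum_{a=1}^3\sin^2(h\zeta_a/2)\ge c\langle\zeta\rangle^2.$$
Choose an integer $n$ with $q+2\le2n\le q+4$. Summation by parts replaces $\chi F$ in the definition of $\mathcal I(F)$ by $\lambda^{-n}(1-\Delta_h)^n(\chi F)$. The resulting sum has at most $C_qh^{-3}$ nonzero terms, and $\|\lambda^{-n}\langle\zeta\rangle^q\|_{L^2(\mathbb T_h)}\le C_q$. Since difference quotients are averages of derivatives, the Cauchy–Schwarz inequality gives
$$|\mathcal I(F)|\le C_q\max_{|\mathbf a|\le2n}\ \sup_{\xi\in B_1}|\partial_\xi^{\mathbf a}F(\xi)|_q.$$
Cauchy's estimates on polydiscs of radius $c/|z|$ finish the proof. ∎

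### A.2. Proof of Lemma 5

(a) The claim is immediate if $\Delta\ge\varrho^{-2\pi z_0}B$, so assume the opposite. The map $z\mapsto(z-z_0)/(z_0-\frac12)$ sends the disc to the unit disc and the segment to $[0,1)$. It sends the point $1$ to $-a$, where $0<a<1$ and $1-a\ge1/(2z_0)$.

Let $\varpi$ be the harmonic measure of the slit $[0,1)$ at $-a$, relative to the slit disc. The two-constants theorem [14, Section 4.3] gives $|f(1)|\le B(\Delta/B)^\varpi$.

The square root maps the slit disc onto the upper half disc. There, the harmonic measure of the diameter at $w$ is $1-\frac2\pi\arg\frac{1+w}{1-w}$. Taking $w=i\sqrt a$ gives
$$\varpi=1-\frac4\pi\arctan\sqrt a\ge\frac2\pi(1-\sqrt a)\ge\frac{1-a}\pi\ge\frac1{2\pi z_0}.$$
Hence $|f(1)|\le B/\varrho$.

(b) If $\alpha_0=1$, there is nothing to prove. Let $\alpha_0=gh^2<1$ and $f(\alpha)=[Y_{j,\xi}](z,\alpha)$. By Lemma 1 on the circle $|\alpha|=8$, the $l$th Taylor coefficient of $f$ is bounded by $Ce^{C_1/h}8^{-l}$. Thus its Taylor polynomial $P$ of degree $n-1$ satisfies
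$$|f(\alpha)-P(\alpha)|\le Ce^{C_1/h}(|\alpha|/8)^n,\qquad|\alpha|\le1.$$
Chebyshev's extremal inequality for polynomials gives $|P(1)|\le(2/\alpha_0)^n\max_{[-\alpha_0,\alpha_0]}|P|$. Therefore
$$|f(1)|\le(2/\alpha_0)^nd_{g,h}+Ce^{C_1/h}4^{-n}.$$
Take $n=\lceil(A+C_1)/h\rceil$, and use $\log(2/\alpha_0)\le2\log(1+1/\alpha_0)=2hN(h,g)$. ∎
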